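\documentclass[a4paper,10pt,parskip=half,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem*{ThmA}{Theorem~A}
\newtheorem*{ThmB}{Theorem~B}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\pcore}{\operatorname{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\wt}{\widetilde}
\newcommand{\tw}[1]{{}^#1\!}

\title{Sharp bounds from the number of $p'$-character\\ degrees in the principal block}
\author{Claude}
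\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Suppose that exactly $k$ distinct $p'$-character degrees occur in the principal $p$-block of a finite group $G$. We show that the number $n$ of non-abelian chief factors of $G/\pcore_{p'}(G)$ satisfies $(n+1)(n+2)/2\le k$ for $p\ge5$ and $n+1\le k$ for $p\le 3$, and that $\pcore^p(G)$ has $p$-length at most $k-1$. These bounds are best possible for every prime. We also determine which simple groups can occur when $k=2$ and $p\le3$. The case $k\le2$, $p\ge5$ is a theorem of Giannelli, Rizo, Sambale and Schaeffer Fry.
\end{abstract}

\section{Introduction}

Let $p$ be a prime and let $B_0=B_0(G)$ be the principal $p$-block of a finite group $G$. Write $\Irr_{p'}(B_0)$ for the set of its irreducible characters of degree prime to $p$, and put
\[k:=|\{\chi(1):\chi\in\Irr_{p'}(B_0)\}|.\]
Refining a theorem of Thompson~\cite{Th}, Isaacs and Smith~\cite{IS} proved that $k=1$ exactly when $G$ has a normal $p$-complement. For $p\ge5$, Giannelli, Rizo and Schaeffer Fry~\cite{GRS} showed that a group with only two $p'$-degrees is solvable with $\pcore^{pp'pp'}(G)=1$. Together with Sambale, they then obtained a block version~\cite[Theorem~A]{GRSS}: if $p\ge5$ and $k\le2$, then $G/\pcore_{p'}(G)$ is solvable and $\pcore^{pp'pp'}(G)=1$. As noted in \cite{GRS}, solvability fails for $p=2$ and $p=3$ (take $\mathfrak S_5$ and $\Aut(PSL_2(27))$), and it fails for every prime once three degrees are allowed.

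We remove the restrictions on both $p$ and $k$. For an arbitrary finite group $X$, let $l_p(X)$ be the least number of non-trivial $p$-group factors in a normal series of $X$ whose factors are $p$-groups, $p'$-groups or direct products of non-abelian simple groups. If $X$ is $p$-solvable, this is the usual $p$-length.

\begin{ThmA}
Let $p$ be any prime, let $G$ and $k$ be as above, and let $n$ be the number of non-abelian factors in a chief series of $G/\pcore_{p'}(G)$. Then:
\begin{enumerate}[(i)]
\item $\dfrac{(n+1)(n+2)}2\le k$ if $p\ge5$, and $n+1\le k$ if $p\le3$;
\item $l_p(\pcore^p(G))\le k-1$.
\end{enumerate}
For each $p$, equality is attained in (i) for every $n\ge0$, and in (ii) for every $k\ge1$.
\end{ThmA}

Taking $k=1$ gives the normal $p$-complement of Isaacs and Smith, and taking $k=2$, $p\ge5$ gives \cite[Theorem~A]{GRSS}. For $p$-solvable groups, Grittini~\cite{Gr} has bounded the $p$-length in terms of the number of $p'$-degrees, and we claim no novelty for the inequality (ii) in that case.

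Our second result describes the case of two degrees for all primes. Put $\cL_p:=\emptyset$ for $p\ge5$ and
\begin{align*}
\cL_3&:=\{PSL_2(3^{3^a}):a\ge1\},\\
\cL_2&:=\{PSL_2(q):q\ge5\text{ odd}\}\cup\{PSL_2(4^f),\,PSL_3(4^f),\,PSU_3(4^f),\,Sp_4(16^f):f\ge1\}\cup\{Sp_4(4)\}.
\end{align*}

\begin{ThmB}
Let $p$ be any prime. Suppose that $\pcore_{p'}(G)=1$ and $k\le2$, and set $Y:=\pcore^{pp'}(G)$. Then $G/Y$ is solvable, and $Y/\pcore_p(Y)$ is either trivial or a chief factor of $G$ isomorphic to $S^t$ with $S\in\cL_p$. Conversely, every $S\in\cL_p$ is the socle of an almost simple group with $k=2$.
\end{ThmB}

Factoring out $\pcore_{p'}(G)$ does not change $k$, so the first hypothesis is only a normalization. The question about non-principal blocks raised in \cite{GRSS} is not addressed here.

Both theorems depend on the classification of finite simple groups. In Section~2 we reduce them to Proposition~\ref{simple}, which is verified in Sections~3 and~4. The examples are in Section~5. Our constructions of characters start from those in \cite{GRS,GRSS}. The new step is to follow \emph{every} degree down a chief series, controlling its prime factorization well enough to count the degrees that arise.

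\section{Reduction to simple groups}

We write $v_r$ for the $r$-adic valuation. Two integers greater than $1$ are \emph{independent} if they are not powers of a common integer. Let $S$ be a non-abelian simple group and let $1\ne\gamma\in\Irr_{p'}(S)$. If $p$ divides $|S|$, we also require that $\gamma\in\Irr(B_0(S))$. We call $\gamma$
\begin{itemize}
\item \emph{$p$-stable} if it is fixed by some Sylow $p$-subgroup of $\Aut(S)$;
\item \emph{$p$-extendible} if it has an extension to every $S\le T\le\Aut(S)$, which can be chosen in $B_0(T)$ when $p$ divides $|S|$.
\end{itemize}

\begin{Prop}\label{simple}
Let $S$ be a non-abelian simple group and $p$ a prime.
\begin{enumerate}[(i)]
\item If $p\ge5$, then $S$ has a $p$-extendible character $\alpha$ and a $p$-stable character $\beta$ satisfying one of the following:
\begin{enumerate}
\item[(a)] $\beta$ is $p$-extendible, and $\alpha(1)$ and $\beta(1)$ are independent;
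\item[(b)] $v_r(\beta(1))>v_r(|\Out(S)|)$ for some prime $r\nmid\alpha(1)$.
\end{enumerate}
\item If $p\le3$ and $S\notin\cL_p$, then $S$ has $p$-stable characters $\alpha,\beta$ satisfying one of the following:
\begin{enumerate}
\item[(c)] $\alpha$ is $p$-extendible and $\beta(1)\nmid\alpha(1)$;
\item[(d)] $v_r(\beta(1))>v_r(\alpha(1))+v_r(|\Out(S)|)$ for some prime $r$.
\end{enumerate}
\end{enumerate}
\end{Prop}

Note that (b) implies (c), and that any two $p$-extendible characters of distinct degrees yield (c). We shall also use the standard fact that
\begin{equation}\label{mindeg}
\gamma(1)>|\Out(S)|\qquad\text{for all }1\ne\gamma\in\Irr(S),
\end{equation}
which follows from the Landazuri--Seitz bounds~\cite{LS} and, for small groups, from \cite{Atlas}. Thus $v_r(\gamma(1))>v_r(|\Out(S)|)$ for some prime $r$. In particular, (b) holds whenever $\alpha(1)$ and $\beta(1)$ are coprime.

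For $p\le3$ dividing $|S|$, the congruence $\sum_{\chi\in\Irr(B_0(S))}\chi(1)^2\equiv0\pmod p$ shows that $p$ divides $|\Irr_{p'}(B_0(S))|$. Hence
\begin{equation}\label{fixed}
\text{a Sylow $p$-subgroup of $\Aut(S)$ fixes at least $p$ characters in $\Irr_{p'}(B_0(S))$.}
\end{equation}
Together with Proposition~\ref{simple}, this provides a $p$-stable character for every $S$ and every $p$.

In the rest of this section $P$ is a Sylow $p$-subgroup of $G$. Congruences are taken modulo a fixed maximal ideal containing $p$ in the ring of algebraic integers.

\begin{Lem}\label{crit}
Let $\chi\in\Irr_{p'}(G)$.
\begin{enumerate}[(i)]
\item $\chi$ lies in $B_0(G)$ if and only if $\chi(x)\equiv\chi(1)$ for all $x\in\C_G(P)$. In particular, an irreducible product of characters in $\Irr_{p'}(B_0(G))$ lies in $B_0(G)$.
\item If $\chi$ lies in $B_0(G)$ and $P\C_G(P)\le I\le G$, then $\chi_I$ has a constituent in $\Irr_{p'}(B_0(I))$.
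\end{enumerate}
\end{Lem}
\begin{proof}
The character $\chi$ is in $B_0(G)$ if and only if $|x^G|\chi(x)\equiv|x^G|\chi(1)$ for all $x\in G$. This is automatic unless $x^G$ meets $\C_G(P)$, which proves (i). For (ii), write the principal block idempotent of $I$ as $e=\sum a_KK^+$, a combination of class sums, and choose $x_K\in K$. By (i),
\[\chi(e)=\sum a_K|K|\chi(x_K)\equiv\chi(1)\sum a_K|K|=\chi(1)\not\equiv0.\]
Since $\chi(e)$ is the degree of the $B_0(I)$-part of $\chi_I$, the claim follows.
\end{proof}

\begin{Lem}[Murai {\cite[Lemma~4.3]{Mu}}]\label{murai}
If $N\unlhd G$ and $\theta\in\Irr_{p'}(B_0(N))$ extends to $NP$, then some character in $\Irr_{p'}(B_0(G))$ lies over $\theta$.
\end{Lem}

For $N\unlhd G$ put
\[\cD(N):=\{\chi(1):\chi\in\Irr_{p'}(B_0(G)),\ N\le\ker\chi\}.\]
These sets grow as $N$ decreases, from $\cD(G)=\{1\}$ to $\cD(1)$, which has $k$ elements. The next lemma develops the argument of \cite[Section~2]{GRSS}.

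\begin{Lem}\label{shift}
Let $L/K\cong S^t$ be a non-abelian chief factor of $G$. Assume that $p$ divides $|S|$ or that $\pcore_{p'}(G)=1$. Let $d\in\cD(L)$.
\begin{enumerate}[(i)]
\item If $\alpha\in\Irr(S)$ is $p$-extendible, then $\alpha(1)^td\in\cD(K)$.
\item If $\beta\in\Irr(S)$ is $p$-stable, then $\beta(1)^tdu/v\in\cD(K)$ for some divisors $u,v$ of $|\Out(S)|^t\,t!$ with $v\mid d$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $C:=\C_G(L/K)$ and $J:=LC$. Then $J/K=L/K\times C/K$, and $\overline G:=G/C$ embeds in $\Aut(S)\wr\mathfrak S_t$. So $|G:J|$ divides $|\Out(S)|^t\,t!$. Choose $\chi\in\Irr_{p'}(B_0(G))$ of degree $d$ with $L\le\ker\chi$.

We first show that
\begin{equation}\label{cent}
\C_G(P\cap C)\le C\qquad\text{if }p\nmid|S|.
\end{equation}
Let $F$ be the generalized Fitting subgroup of $G$. Let $M\unlhd G$ consist of the elements that centralize $\pcore_p(G)$ and normalize each component of $G$. As $\pcore_{p'}(G)=1$, every composition factor of $F$ has order divisible by $p$, and so $\C_G(P\cap F)\le M$. By the Schreier conjecture and $\C_G(F)\le F$, the group $MF/F$ is solvable. Thus $MF$ has no composition factor isomorphic to $S$, whence $MF\le C$. This gives \eqref{cent}.

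(i) Write $S_1\times\dots\times S_t$ for the socle of $\overline G$. Let $\hat\alpha$ be an extension of $\alpha$ to $\N_{\overline G}(S_1)/\C_{\overline G}(S_1)$, chosen in the principal block if $p$ divides $|S|$. The tensor induced character $\psi:=\hat\alpha^{\otimes\overline G}$ has degree $\alpha(1)^t$ and is irreducible on the socle \cite[Corollary~10.5]{N2}.

We claim that $\psi$ lies in $B_0(G)$. If $p\nmid|S|$, this follows from \eqref{cent} and Lemma~\ref{crit}(i). Otherwise, $\C_{\overline G}(\overline P)$ is contained in the kernel $A$ of the action on the $S_i$, and it centralizes a Sylow $p$-subgroup of $A$. By \cite[Lemma~10.4]{N2}, $\psi_A$ is a product of conjugates of $\hat\alpha_A\in\Irr_{p'}(B_0(A))$. So Lemma~\ref{crit}(i) applies again. Finally, $\chi\psi$ is irreducible by Gallagher's theorem, lies in $B_0(G)$ and has $K$ in its kernel.

(ii) The character $\beta\times\dots\times\beta$ is fixed by a Sylow $p$-subgroup of $\Aut(S)\wr\mathfrak S_t$. Hence $P$ fixes some $\Aut(J/C)$-conjugate $\tau\in\Irr(J/C)$ of it. We have $\tau\in\Irr(B_0(J))$, using \eqref{cent} if $p\nmid|S|$. Since $J/C$ is perfect, $\tau$ extends to $JP$ by \cite[Corollary~8.16]{Is}.

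Next, $\chi_{JP}$ has a constituent of $p'$-degree, and this restricts to some $\theta\in\Irr_{p'}(B_0(J))$ with $L\le\ker\theta$. Thus $\tau\theta\in\Irr_{p'}(B_0(J))$ extends to $JP$. Lemma~\ref{murai} gives $\chi'\in\Irr_{p'}(B_0(G))$ over $\tau\theta$, and $K\le\ker\chi'$. The integers $u:=\chi'(1)/(\tau(1)\theta(1))$ and $v:=d/\theta(1)$ both divide $|G:J|$.
\end{proof}

The following is a block version of an argument in \cite[Section~2]{GRS}.

\begin{Lem}\label{layer}
Let $Z<Y<X$ be normal subgroups of $G$. Suppose that $Y/Z$ is a chief factor of $p$-power order, that $X/Y$ is a $p'$-group and that $\pcore^p(X)=X$. Then $\max\cD(Z)>\max\cD(X)$.
\end{Lem}
\begin{proof}
Let $Q/Z$ be a complement of $Y/Z$ in $X/Z$ and let $H:=\N_G(Q)$. Since $\pcore^p(X)=X$, the group $X$ does not centralize $Y/Z$. Hence $\C_{Y/Z}(Q)=1$, and the Frattini argument gives $G=YH$ and $Y\cap H=Z$.

Choose a $P$-invariant $1\ne\lambda\in\Irr(Y/Z)$, with stabilizer $I$ in $G$. Then $X\nleq I$, while $P\C_G(P)\le I$ because $Y=Z(P\cap Y)$. The extension $\hat\lambda$ of $\lambda$ to $I$ that is trivial on $I\cap H$ has order $p$, so it lies in $B_0(I)$.

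Take $\chi\in\Irr_{p'}(B_0(G))$ with $X\le\ker\chi$, and let $\psi\in\Irr_{p'}(B_0(I))$ be a constituent of $\chi_I$ (Lemma~\ref{crit}). By the Clifford correspondence, $(\hat\lambda\psi)^G$ is irreducible. It has $p'$-degree and $Z$ in its kernel, and it lies in $B_0(G)$ by \cite[Corollary~6.2 and Theorem~6.7]{N1}. As $X\le\ker\chi$, the character $\psi$ extends to a constituent of $\chi_{IX}$. Therefore
\[\chi(1)\le|G:IX|\psi(1)<|G:I|\psi(1)=(\hat\lambda\psi)^G(1).\qedhere\]
\end{proof}

\begin{Thm}\label{reduction}
Proposition~\ref{simple} implies the inequalities of Theorem~A and the first assertion of Theorem~B.
\end{Thm}
\begin{proof}
We may assume that $\pcore_{p'}(G)=1$. Let $L/K\cong S^t$ be a non-abelian chief factor. For every prime $r$ we have
\begin{equation}\label{error}
v_r(|\Out(S)|^t\,t!)<t\bigl(v_r(|\Out(S)|)+1\bigr).
\end{equation}
So if $\beta$ is $p$-stable and $v_r(\beta(1))>v_r(|\Out(S)|)$, then Lemma~\ref{shift}(ii) gives
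\begin{equation}\label{grow}
\max v_r(\cD(K))>\max v_r(\cD(L)).
\end{equation}
By \eqref{mindeg} and \eqref{fixed}, such $\beta$ and $r$ always exist. Thus $\cD(K)\supsetneq\cD(L)$, and $k\ge n+1$ follows.

\textbf{The quadratic bound.} Let $p\ge5$. For an integer $a>1$, call two positive integers \emph{$a$-equivalent} if their quotient is a rational power of $a$. Let $c_a(N)$ be the number of classes that meet $\cD(N)$. We claim that
\begin{equation}\label{classes}
c_a(K)>c_a(L)\qquad\text{for every }a>1.
\end{equation}
It suffices to find a homomorphism $w:\mathbb Q_{>0}^\times\to(\mathbb Q,+)$ with $w(a)=0$ and $\max w(\cD(K))>\max w(\cD(L))$. If $S$ has a $p$-extendible character $\gamma$ whose degree is independent of $a$, choose $w$ with $w(a)=0<w(\gamma(1))$ and apply Lemma~\ref{shift}(i). Otherwise, the characters $\alpha,\beta$ of Proposition~\ref{simple} satisfy (b), and $a$ has the same prime divisors as $\alpha(1)$. Then $w=v_r$ works by \eqref{grow}.

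Suppose now that $L/K$ is the $j$-th non-abelian factor from the top of a chief series. Let $\alpha\in\Irr(S)$ be $p$-extendible and put $a:=\alpha(1)$. Applying \eqref{classes} to the earlier factors gives $c_a(L)\ge j$. In each class meeting $\cD(L)$, take the largest element $d$ of $\cD(L)$. Then $a^td$ lies in the same class and in $\cD(K)\setminus\cD(L)$. By \eqref{classes}, $\cD(K)$ also meets a further class. Hence $|\cD(K)|\ge|\cD(L)|+j+1$, and
\[k\ge1+\sum_{j=1}^n(j+1)=\frac{(n+1)(n+2)}2.\]

\textbf{The $p$-length.} Put $N_0:=\pcore^p(G)$. Suppose that $N_i=\pcore^p(N_i)\unlhd G$ is defined and that $Y_i:=\pcore^{p'}(N_i)\ne1$.
\begin{itemize}
\item If $\pcore^p(Y_i)<Y_i$, put $N_{i+1}:=\pcore^p(Y_i)$, and apply Lemma~\ref{layer} to a chief factor $Y_i/Z$ with $N_{i+1}\le Z$.
\item Otherwise choose a chief factor $Y_i/K_i$ of $G$. It is non-abelian, so $\cD(K_i)\supsetneq\cD(Y_i)$. Put $N_{i+1}:=\pcore^p(K_i)$.
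\end{itemize}
In both cases $\cD(N_{i+1})\supsetneq\cD(N_i)$, and $N_i/N_{i+1}$ contributes at most one $p$-group factor to our series. After at most $k-1$ steps we therefore reach a $p'$-group. This proves $l_p(N_0)\le k-1$.

\textbf{Two degrees.} Let $k\le2$. We show that every non-abelian chief factor $S^t$ has $S\in\cL_p$. For $p\ge5$ there are no such factors, so let $p\le3$ and $S\notin\cL_p$. Lemma~\ref{shift} with $d=1$ yields degrees $\alpha(1)^tu_1$ and $\beta(1)^tu_2$, where the $u_i$ divide $|\Out(S)|^t\,t!$, and $u_1=1$ in case (c). These two degrees are distinct: this is clear in case (c), and follows from \eqref{error} in case (d). Thus $k\ge3$, a contradiction.

The groups in $\cL_p$ have order divisible by $p$, so $G/Y$ is solvable. Moreover $Y=Y_0$, and if $Y\ne1$, then $N_1$ is a normal $p'$-subgroup and hence trivial. So either $Y$ is a $p$-group, or $K_0=\pcore_p(Y)$.
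\end{proof}

\section{Alternating groups}

The groups $\mathfrak A_5\cong PSL_2(4)$ and $\mathfrak A_6\cong PSL_2(9)$ are treated in the next section. Here $n$ denotes the degree of the alternating group.

\begin{Prop}\label{alt}
For $n\ge7$ and every prime $p$, the group $\mathfrak A_n$ has two $p$-extendible characters of independent degrees.
\end{Prop}
\begin{proof}
If $p>n$, the characters found for the prime $2$ will do. So let $p\le n$, and let $P$ be a Sylow $p$-subgroup of $\mathfrak S_n$.

Suppose that $n\not\equiv0,1\pmod p$. Then a transposition centralizes $P$, so by Alperin's theorem~\cite{Al} all characters of $B_0(\mathfrak A_n)$ extend to $B_0(\mathfrak S_n)$. By \cite[Section~2]{GMV}, for every prime $r\ne p$ the block $B_0(\mathfrak A_n)$ contains a non-trivial character of degree prime to $pr$. Hence the non-trivial $p'$-degrees in this block are not all powers of one integer.

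Now let $n\equiv0,1\pmod p$. Then $\C_{\mathfrak S_n}(P)\le P$, so all characters of $\mathfrak S_n$ of $p'$-degree lie in the principal block. The partitions $(n-1,1)$, $(n-2,2)$, $(n-2,1^2)$, $(n-3,2,1)$ and $(n-3,3)$ are not self-conjugate, and their degrees are
\[a_1=n-1,\quad a_2=\tfrac{n(n-3)}2,\quad a_3=\tfrac{(n-1)(n-2)}2,\quad a_4=\tfrac{n(n-2)(n-4)}3,\quad a_5=\tfrac{n(n-1)(n-5)}6.\]
In each case below we select two of these that are prime to $p$.
\begin{itemize}
\item If $p$ is odd and $p\mid n$, or if $p=2$ and $4\mid n$, take $a_1,a_3$. The factor $(n-2)/\gcd(2,n)$ of $a_3$ is prime to $a_1$.
\item If $p=2$ and $n\equiv2\pmod4$, take the coprime numbers $a_1,a_2$.
\item If $p=2$ and $n\equiv3\pmod4$, take $a_3,a_4$. The factor $n/\gcd(3,n)$ of $a_4$ is prime to $a_3$.
\item If $p=3$ and $n\equiv4\pmod9$, take $a_2,a_5$. A prime $r\ge5$ dividing $n-3$ divides $a_2$ but not $a_5$. If there is no such prime, then $n-3\ge16$ is a power of $2$. In that case $v_2(a_2)>v_2(a_5)$, although $a_2<a_5$.
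\item In the remaining cases $n\equiv1\pmod p$, and we take $a_2,a_4$. By Sylvester's theorem (or directly for $n=7$), some prime $r\ge5$ divides $(n-2)(n-3)(n-4)$. It divides exactly one of $a_2$ and $a_4$.
\end{itemize}
In every case the two degrees are independent.
\end{proof}

\section{Sporadic groups and groups of Lie type}

\begin{Prop}\label{spor}
Proposition~\ref{simple} holds for the sporadic groups and for $\tw2F_4(2)'$.
\end{Prop}
\begin{proof}
Let $A:=\Aut(S)$, so that $|A:S|\le2$. For $p=2$ we shall obtain (a), and the same characters then serve for all primes not dividing $|S|$. So let $P\ne1$ be a Sylow $p$-subgroup of $S$. Every non-trivial $A$-invariant character in $\Irr_{p'}(B_0(S))$ is $p$-extendible. The information on degrees and centralizers used below is in \cite{Atlas,Wi}.

\textbf{Case 1:} All characters of $B_0(S)$ are $A$-invariant.\\
For (a) it suffices to show that no prime $r$ divides all non-trivial degrees in $\Irr_{p'}(B_0(S))$. If $P$ is abelian, then all degrees in $B_0(S)$ are prime to $p$ by \cite{KM}. The claim then follows from the block orthogonality relation $\sum_{\chi\in\Irr(B_0(S))}\chi(1)\chi(x)=0$ for $1\ne x\in P$.

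If $P$ is non-abelian and $(S,p)\ne(J_4,3)$, then $\C_S(P)\le P$, so $\Irr_{p'}(B_0(S))=\Irr_{p'}(S)$. By \cite[Theorem~A]{GSV}, every non-trivial finite group has a non-trivial irreducible character of degree prime to $pr$.

For $(J_4,3)$ we only need two distinct non-trivial degrees. The number $|\Irr_{3'}(B_0(S))|$ is divisible by $3$, and it equals $3$ only if $|P|=3$ \cite[Theorem~C]{NST}. So it is at least $6$, whereas no degree of $J_4$ occurs more than three times.

By \cite{Al}, Case~1 applies whenever $p$ is odd and $A=S\C_A(P)$. This includes $(HS,3)$ and $(Fi_{24}',5)$, in view of the subgroups $2\times\mathfrak S_8$ and $2\times Fi_{23}$ of $A$. From now on we assume that Case~1 does not apply.

\textbf{Case 2:} $P$ is cyclic.\\
Here $p$ is odd and $\C_A(P)\le S$. The Brauer tree of $B_0(S)$ has $e\ge2$ edges, and that of $B_0(A)$ has $2e$ edges. By Clifford theory, all irreducible Brauer characters of $B_0(S)$ are therefore $A$-invariant, and so are the non-exceptional characters. Let $\alpha\ne1$ be non-exceptional and let $\beta$ be exceptional. If (a) fails, all non-exceptional degrees are powers of one integer $c>1$. The alternating sum of the degrees on the tree vanishes, so $\beta(1)\equiv\pm1\pmod c$. Thus (b) holds.

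\textbf{Case 3:} $P$ is not cyclic.\\
The remaining pairs $(S,p)$ are listed in Table~\ref{tab}, and $\C_S(P)\le P$ in each of them. Every entry consists of two independent $p'$-degrees of $A$-invariant characters. Indeed, each degree occurs an odd number of times in $\Irr(S)$, except for $1215$ in $J_3$, where both characters are invariant.
\end{proof}

\begin{table}[ht]\centering\small
\caption{Degrees of invariant characters in Case~3}\label{tab}
\begin{tabular}{|c|c|c|c|c|}\hline
$S$&$p=2$&$p=3$&$p=5$&$p=7$\\\hline
$M_{12}$&45, 99&55, 176&&\\
$M_{22}$&21, 55&55, 154&&\\
$J_2$&63, 175&160, 175&36, 63&\\
$J_3$&1215, 1615&1615, 2432&&\\
$HS$&77, 175&&22, 77&\\
$McL$&231, 5103&22, 1750&22, 231&\\
$He$&1275, 17493&680, 4352&4352, 6272&680, 4352\\
$Suz$&143, 1001&143, 364&143, 364&\\
$O'N$&58653, 116963&26752, 37696&&26752, 37696\\
$Fi_{22}$&429, 1001&1001, 1430&429, 1001&\\
$HN$&9405, 16929&760, 3344&3344, 16929&\\
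$Fi_{24}'$&8671, 57477&8671, 249458&&8671, 249458\\
$\tw2F_4(2)'$&325, 675&325, 650&78, 1728&\\\hline
\end{tabular}
\end{table}

The next observation turns distinct degrees into independent ones.

\begin{Lem}\label{cyclic}
Let $a\ne b$ be non-trivial character degrees of a non-abelian simple group $S$. Suppose that $a$ is divisible by a prime $r$ for which $S$ has cyclic Sylow $r$-subgroups. Then $a$ and $b$ are independent.
\end{Lem}
\begin{proof}
By Blau~\cite{Bl}, distinct Sylow $r$-subgroups of $S$ intersect trivially, so every $r$-block has defect zero or full defect. Characters in blocks with cyclic defect groups have height zero. Hence $v_r(b)\in\{0,v_r(a)\}$.
\end{proof}

Now let $S=[\wt S,\wt S]$, where $\wt S=\mathbf G^F$ for a simple adjoint algebraic group $\mathbf G$ in characteristic $\ell$, and let $q=\ell^f$ be the field parameter of $S$. We regard $Sp_4(2)'$, $G_2(2)'$ and $\tw2G_2(3)'$ as $PSL_2(9)$, $PSU_3(3)$ and $PSL_2(8)$. The sign $\epsilon=\pm1$ distinguishes linear and unitary groups. We have $\Aut(S)=\wt S\rtimes\Gamma$, where $\Gamma$ is generated by the standard Frobenius map $F_\ell$ and the graph automorphisms.

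Let $\bH$ be the simply connected group dual to $\mathbf G$, and put $H:=\bH^F$. The semisimple classes of $H$ correspond to the $F$-stable semisimple classes of $\bH$. They label the semisimple characters $\chi_s\in\Irr(\wt S)$, compatibly with $\Gamma$, and $\chi_s(1)=|H:\C_H(s)|_{\ell'}$. Following the method of \cite[Section~4.1.1]{GRS}, call a non-central semisimple element $s\in H$ \emph{admissible} if its class is $\Gamma$-stable and $s$ is not conjugate to $sz$ for any $1\ne z\in\Z(H)$.

\begin{Lem}\label{ss}
If $s$ is admissible, then $(\chi_s)_S$ is irreducible and extends to $\Aut(S)$. If $p=\ell$, then this character is $p$-extendible. If $p=\ell$ and $s$ is any non-central semisimple element whose class is stable under a Sylow $p$-subgroup of $\Gamma$, then some constituent of $(\chi_s)_S$ is $p$-stable.
\end{Lem}
\begin{proof}
The linear characters of $\wt S$ have the form $\hat z$ with $z\in\Z(H)$, and $\hat z\chi_s=\chi_{sz}$. So $(\chi_s)_S$ is irreducible when $s$ is not conjugate to any $sz\ne s$. For admissible $s$ it is also $\Aut(S)$-invariant, and we may assume that $\Out(S)$ is not cyclic. By Sp\"ath~\cite[3.4]{Sp}, a suitable constituent of a semisimple character extends to its stabilizer in $S\rtimes\Gamma$. Thus $(\chi_s)_S$ extends to $S\rtimes\Gamma$, and \cite[Lemma~6.8]{N2} shows that $\chi_s$ extends to $\wt S\rtimes\Gamma$.

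If $p=\ell$, the Sylow $p$-subgroups of each $S\le T\le\Aut(S)$ contain their centralizers \cite[Corollary~3.1.4]{GLS}. So all characters of $T$ of $p'$-degree lie in $B_0(T)$. The last assertion holds because the number of constituents divides the $p'$-number $|\wt S:S|$.
\end{proof}

We begin with the defining characteristic.

\begin{Prop}\label{defgen}
Let $p=\ell$. Suppose that $\bH$ has rank $n\ge2$, and exclude the types $A_2$ and $B_2$ if $p=2$. Then Proposition~\ref{simple} holds for $S$.
\end{Prop}
\begin{proof}
We find admissible elements $s_1,s_2$ with $\chi_{s_1}(1)\ne\chi_{s_2}(1)$, which gives (c). For $p\ge5$ we show in addition that the degrees are independent. The group $SL_4(2)\cong\mathfrak A_8$ has already been treated.

Suppose first that $\bH$ has type $F_4$ with $p=2$, or type $G_2$ with $p=3$. Then $\Gamma$ is generated by an exceptional endomorphism $\sigma$, and $\bH^\sigma$ is $\tw2F_4(2)$ or $\tw2G_2(3)$. Take $s_1,s_2\in\bH^\sigma$ of orders $3$ and $13$, respectively $2$ and $7$. Then $s_2$ is regular, while $\C_\bH(s_1)$ has type $A_2\wt A_2$, respectively $A_1\wt A_1$. The order formulas give $|\C_H(s_2)|<|\C_H(s_1)|_{p'}$.

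In type $A_2$, take elements with eigenvalues $\{-1,-1,1\}$ and $\{\sqrt{-1},-\sqrt{-1},1\}$. Their degrees are $q^2+\epsilon q+1$ and $(q\pm1)(q^2+\epsilon q+1)$. One is odd and the other is even, so they are independent.

In all other cases, let $\zeta\in\overline{\mathbb F}_p^\times$ have order $3$ if $p\ne3$, and order $4$ if $p=3$. Define $\delta=\pm1$ by $\zeta^q=\zeta^\delta$. Let $\theta$ be the highest root of $\bH$, and let $s_1\in H$ be conjugate to $\theta^\vee(\zeta)$. Since $\zeta^p=\zeta^{\pm1}$, its class is $\Gamma$-stable. A non-trivial central element of $\bH$ acts as a non-trivial scalar on one of the following modules: the natural module in types $A$ and $C$, a (half-)spin module in types $B$ and $D$, or the module of dimension $27$ or $56$ in types $E_6$ and $E_7$. On each of them $s_1$ has eigenvalues $1,\zeta^{\pm1}$ and positive Brauer trace. So $s_1$ is admissible.

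The roots of $\C_\bH(s_1)$ are those orthogonal to $\theta$. Hence in type $A_n$
\[|\C_H(s_1)|_{p'}=(q-\delta)\prod_{i=1}^{n-1}(q^i-\epsilon^i).\]
In the other types $\C_\bH(s_1)$ has semisimple rank $n-1$, and $|\C_H(s_1)|_{p'}\ge(q-\delta)(q^2-1)^{n-1}$. Note that $\delta=-1$ for $q\le3$.

\textbf{Type $A_n$ with $n\ge4$ even.} Let $s_2$ have eigenvalues $\zeta,\zeta,\zeta^{-1},\zeta^{-1},1,\dots,1$. Its Brauer trace is $n-5$ or $n-3$, which is non-zero, so $s_2$ is admissible. We have
\[\frac{\chi_{s_2}(1)}{\chi_{s_1}(1)}=\frac{(q^{n-1}-\epsilon)(q^{n-2}-1)}{c}>1,\qquad\text{where }c\in\{(q^2-1)^2,\ q^4-1\}.\]

\textbf{The remaining types.} Here the Coxeter number $h\ge4$ is even. As $S\ne SL_4(2)$, the formulas above give
\begin{equation}\label{big}
|\C_H(s_1)|_{p'}\ge(q+1)^n,\quad\text{with strict inequality if }q\ge4.
\end{equation}
The subgroup $\bH_0$ fixed by all graph automorphisms has the same Coxeter number $h$. Let $s_2\in\bH_0^{F_p}$ have order $r$, a primitive prime divisor of $p^h-1$. Then $r>h$, so $r\nmid|\Z(\bH)|$ and $s_2$ is regular in $\bH$. Such a prime exists unless $(p,h)=(2,6)$. In that case $\bH$ has type $G_2$, $A_5$, $B_3$, $C_3$ or $D_4$, and we take $s_2$ of order $r=7$ in $G_2(2)\le\bH_0^{F_p}$. Its eigenvalues show that it is again regular. In both cases $s_2$ is admissible, and $|\C_H(s_2)|\le(q+1)^n$ is divisible by $r\ge5$. Now \eqref{big} yields $|\C_H(s_2)|<|\C_H(s_1)|_{p'}$.

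Finally let $p\ge5$. For $\tw2A_n$, choose a prime modulo which $-q$ has order $n+1$. Otherwise choose a primitive prime divisor of $q^d-1$, where $d=h$ for untwisted groups and $d=2n,12,18$ for $\tw2D_n$, $\tw3D_4$, $\tw2E_6$ respectively. This prime divides $|S|$ but not $|\C_H(s_1)|$, and its Sylow subgroups are cyclic. So (a) follows from Lemma~\ref{cyclic}.
\end{proof}

\begin{Prop}\label{defexc}
Proposition~\ref{simple} holds in the remaining cases with $p=\ell$.
\end{Prop}
\begin{proof}
Let $m$ be the $p'$-part of $f$ and put $q_0:=p^m$. We use Lemma~\ref{ss} throughout.

Let $S=PSL_2(q)$ with $p\ge5$, and define $\delta=\pm1$ by $q\equiv\delta\pmod3$. An element of order $3$ is admissible and gives $\alpha$ of degree $q+\delta$. Since $f/m$ is odd, an element of order $q_0+\delta$ in $SL_2(q_0)$ gives a $p$-stable $\beta$ of degree $q-\delta$ or $(q-\delta)/2$. Now $v_3(q-\delta)=v_3(p^2-1)+v_3(f)>v_3(2f)$, so (b) holds with $r=3$.

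Let $S=PSL_2(3^f)\notin\cL_3$, so that $q_0\ge9$. Elements of orders $q_0+1$ and $q_0-1$ give $3$-stable characters of degrees $q-1$ and $q+1$. A primitive prime divisor of $3^{2f}-1$ yields (d).

From now on let $p=2$ and $S\notin\cL_2$. For $S=SL_2(q)$ and $S=\tw2B_2(q)$, the group $\Out(S)$ has odd order. Admissible elements of order $3$ and $5$, respectively, give $\alpha$ of degree $q-1$ and $(q-1)(q\pm\sqrt{2q}+1)$. Characters $\beta$ of degree $q+1$, respectively $q^2+1$, then satisfy (c).

For $S=PSL_3^\epsilon(q)$, the exponent $f\ge3$ is odd. Take elements with eigenvalues $\{\lambda,\lambda^{-1},1\}$, where $\lambda$ has order $q\pm1$. Their classes are stable under the involution in $\Gamma$, and they give $2$-stable characters of degrees $(q\mp1)(q^2+\epsilon q+1)$. A primitive prime divisor of $2^f-1$ does not divide $6f$ and yields (d).

For $S=Sp_4(q)$ we have $4\nmid f$ and $m>1$. Write $\Gamma=\langle\sigma\rangle$ with $\sigma^2=F_2$, so that $\langle\sigma^m\rangle$ is a Sylow $2$-subgroup of $\Gamma$. Let $\alpha$ come from an element of order $5$ in $\bH^\sigma=\tw2B_2(2)$. Let $\beta$ come from an element of order $q_0-1$ in $\bH^{\sigma^m}=\tw2B_2(q_0)$. Both elements are regular. The first has centralizer of order $q^2+1$ or $(q+1)^2$, and the second of order $(q-1)^2$. So $\beta(1)>\alpha(1)$, and (c) holds.
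\end{proof}

We turn to primes $p\ne\ell$. Let $\St$ denote the Steinberg character of $S$.

\begin{Lem}\label{unip}
\begin{enumerate}[(i)]
\item The only irreducible characters of $S$ of $\ell$-power degree are $1$ and $\St$.
\item Let $p\ne\ell$, and let $\gamma\ne1$ be an $\Aut(S)$-invariant unipotent character of $p'$-degree. If $p$ divides $|S|$, assume that $\gamma$ lies in $B_0(S)$. Then $\gamma$ is $p$-extendible.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) By Burnside's theorem, a non-trivial character of $\ell$-power degree vanishes on the non-trivial central elements of a Sylow $\ell$-subgroup. So it lies outside the principal $\ell$-block, and it equals $\St$ by \cite[Theorem~6.18]{CE}.

(ii) By \cite[Theorem~2.4]{Ma}, the unipotent extension $\wt\gamma\in\Irr(\wt S)$ of $\gamma$ has an extension $\hat\gamma$ to $\Aut(S)$. Assume that $p$ divides $|S|$. Some $\hat z\wt\gamma$ lies in $B_0(\wt S)$, and $z$ is a $p$-element by \cite[Theorem~9.12]{CE}. Hence $\wt\gamma$ lies in $B_0(\wt S)$.

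Given $S\le T\le\Aut(S)$, put $T_0:=T\cap\wt S$ and $T_1:=T'T_0$. Then $\hat\gamma_{T_0}$ lies in $B_0(T_0)$. We claim that $\hat\gamma_{T_1}$ lies in $B_0(T_1)$. If $T_1\ne T_0$, then $S=P\Omega_8^+(q)$, and $T_1/T_0$ is a group of order $3$ inverted by $T$. By Lemma~\ref{crit}(i), either exactly one or all three of the extensions of $\hat\gamma_{T_0}$ to $T_1$ lie in $B_0(T_1)$. As $\hat\gamma_{T_1}$ is the only $T$-invariant one, the claim follows. Since $T/T_1$ is abelian, any character of $B_0(T)$ over $\hat\gamma_{T_1}$ is an extension of $\gamma$.
\end{proof}

\begin{Prop}\label{crosssmall}
Let $p\ne\ell$. Proposition~\ref{simple} holds if $p\nmid|S|$ or $p\le3$.
\end{Prop}
\begin{proof}
We take $\alpha=\St$ in all cases.

Suppose that $p\nmid|S|$. If $S\ne PSL_2(q)$, then \cite[Theorem~2.5]{Ma} and the lists in \cite[Sections~13.8, 13.9]{Ca} provide an $\Aut(S)$-invariant unipotent character $\beta\ne1,\St$. Lemma~\ref{unip} gives (a). Let $S=PSL_2(q)$, so that $p\ge5$. For even $q$, let $\beta=\chi_s$ with $s$ of order $3$. For odd $q$, let $\beta$ be one of the two characters of degree $(q\pm1)/2$. Then $\beta$ is $p$-stable of degree prime to $q$, and (b) holds.

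Now let $p\le3$ divide $|S|$. By Lemma~\ref{unip}, (c) will follow once we know that $\St$ lies in $B_0(S)$ and that there is a $p$-stable $\beta\ne\St$.

Let $p=3$. The order $d$ of $q$ modulo $3$ is $1$ or $2$, so the centralizer $\mathbf T$ of a Sylow $d$-torus is a maximal torus. Both $1$ and $\St$ occur in $R_{\mathbf T}^{\mathbf G}(1)$, so they lie in the same block by \cite[Theorem~A]{En}. For $\tw2F_4(q)$, see \cite{Hi} instead. The character $\beta$ is supplied by \eqref{fixed}.

Let $p=2$, so that $S\ne PSL_2(q)$. The principal block is the only real $2$-block of maximal defect. It therefore contains all real characters of odd degree, including $\St$. If $S$ is $PSL_3^\epsilon(q)$, $G_2(q)$ or $\tw2G_2(q)$, then $H$ has a unique class of involutions $s$, which is admissible. We take the real character $\beta=(\chi_s)_S$, of degree $q^2+\epsilon q+1$, $q^4+q^2+1$ or $q^2-q+1$ respectively.

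In the other cases the BN-pair of $S$ has rank at least $2$. Let $Q$ be the parabolic subgroup belonging to a node fixed by all graph automorphisms or, for $PSL_{2j+1}(q)$, to the two end nodes. In terms of the Weyl group $W$ of the BN-pair, $|S:Q|\equiv|W:W_Q|\equiv0\pmod2$. So $1_Q^S-1$ is a real $\Aut(S)$-invariant character of odd degree, and it contains neither $1$ nor $\St$. It has an odd number of constituents of odd degree and odd multiplicity. One of them is fixed both by complex conjugation and by a Sylow $2$-subgroup of $\Aut(S)$, and we take it as $\beta$.
\end{proof}

\begin{Prop}\label{crossbig}
Proposition~\ref{simple} holds if $p\ge5$ divides $|S|$ and $p\ne\ell$.
\end{Prop}
\begin{proof}
By Hiss~\cite{Hi}, $\St$ lies in $B_0(S)$ if $S$ is $PSL_n^\epsilon(q)$ with $n\le4$, $PSp_4(q)$, $P\Omega_8^+(q)$, or of exceptional type other than $E_6$, $\tw2E_6$, $E_7$, $E_8$.

First let $S$ be $PSL_2(q)$, or $PSL_3^\epsilon(q)$ with $p\mid q+\epsilon$, or $\tw2B_2(q)$ or $\tw2G_2(q)$ with $p\mid q-1$. A Sylow $p$-subgroup $P$ is cyclic and the inertial index is $2$. So $B_0(S)$ consists of $1$, $\St$ and $(|P|-1)/2$ exceptional characters of degree $\St(1)\pm1$. The number of the latter is prime to $p$, so one of them is $p$-stable. Together with $\alpha=\St$ it satisfies (b).

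For all other $S$, Proposition~4.4 of \cite{GRSS} and its proof provide two non-trivial $\Aut(S)$-invariant unipotent characters $\chi_1,\chi_2\in\Irr_{p'}(B_0(S))$ of distinct degrees. They are $p$-extendible by Lemma~\ref{unip}. If $\St$ lies in $B_0(S)$, then $\St$ and one of the $\chi_i$ satisfy (a), again by Lemma~\ref{unip}.

Assume that $\St$ does not lie in $B_0(S)$. By Lemma~\ref{cyclic}, it suffices to find a prime divisor of $\chi_1(1)$ with cyclic Sylow subgroups. Let $\Phi_d$ be the $d$-th cyclotomic polynomial. In types $E_6$, $\tw2E_6$, $E_7$ and $E_8$ we use the list in \cite[Section~13.9]{Ca}. Every unipotent degree other than $1$ and $\St(1)$ has a factor $\Phi_d(q)$ with $d\ge5$ that occurs exactly once in the order polynomial. Here $d\ne6$, and a primitive prime divisor of $\Phi_d(q)$ is as required.

For classical groups, $\chi_1(1)$ is given in \cite[Tables~1--4]{GRSS}. The conditions under which those tables list $\St$ are excluded by our assumption. In all remaining rows, the degree of $\chi_1$ has the factor
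\[\Phi_{n-1}(\epsilon q)\ \text{ for }A_{n-1}^\epsilon,\qquad\Phi_{2n}(q)\ \text{ for }B_n,\ C_n,\ \tw2D_n,\qquad\Phi_{2n-2}(q)\ \text{ for }D_n.\]
A primitive prime divisor of this factor has cyclic Sylow subgroups. By Zsigmondy's theorem it exists unless $S$ is $SL_7(2)$ or $Sp_6(2)$. For $SL_7(2)$ we have $p=5$ or $p=31$, and $\chi_1(1)$ is divisible by $31$ or $127$ respectively. For $Sp_6(2)$ we have $p=5$, and $7$ divides $\chi_1(1)$.
\end{proof}

By the classification of finite simple groups, Propositions~\ref{alt}, \ref{spor}, \ref{defgen}, \ref{defexc}, \ref{crosssmall} and \ref{crossbig} establish Proposition~\ref{simple}. So the conclusions of Theorem~\ref{reduction} hold.

\section{Examples}

It remains to prove the last sentence of each main theorem.

\begin{Prop}\label{occur}
Every $S\in\cL_p$ is the socle of an almost simple group with exactly two $p'$-degrees, both of which occur in the principal block.
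\end{Prop}
\begin{proof}
By Theorem~A(i), it is enough to find such a group with at most two $p'$-degrees. For $p=2$ and odd $q$, the odd degrees of $PGL_2(q)$ are $1$ and $q$.

In the other cases $p=\ell$, and the characters of $\wt S$ of $p'$-degree are the $\chi_s$. Let $X$ be a Sylow $p$-subgroup of $\Gamma$. A character of $\wt S\rtimes X$ of $p'$-degree restricts to an $X$-invariant $\chi_s$. So we must check that all non-central $X$-stable classes give the same degree. As before, let $m$ be the $p'$-part of $f$ and $q_0=p^m$.

For $S\in\cL_3$, such a class in $SL_2(q)$ has trace in $\mathbb F_3$. It consists of elements of order $4$, and the degree is $q-1$.

For $SL_2(q)$ and $PSL_3^\epsilon(q)$ with $q=2^f$ and $f$ even, the eigenvalues of $s$ are $\{\lambda,\lambda^{-1}\}$ and $\{\lambda,\lambda^{-1},1\}$ respectively, with $\lambda\ne1$ and $\lambda^{q_0}=\lambda^{\pm1}$. Thus $\lambda\in\mathbb F_q$, and the degree is $q+1$, respectively $(q+1)(q^2+\epsilon q+1)$.

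For $Sp_4(q)$, the $X$-stable classes are those meeting $\bH^{\sigma^m}=\tw2B_2(q_0)$. The non-trivial ones are regular, of element order dividing $q_0^4-1$. If $4\mid f$, they all meet the split torus, and the degree is $(q+1)^2(q^2+1)$. If $q=4$, there is only one such class.
\end{proof}

\begin{Prop}
For every prime $p$, equality in Theorem~A(i) is attained for every $n$, and equality in Theorem~A(ii) for every $k$.
\end{Prop}
\begin{proof}
For $p\le3$, the $n$-th direct power of a group from Proposition~\ref{occur} has $k=n+1$. For $p\ge5$, let $q=2^{p-1}$. The degrees in the principal block of $SL_2(q)$ are $1$, $q$ and $q+1$. So those of $SL_2(q)^n$ are the $(n+1)(n+2)/2$ numbers $q^i(q+1)^j$ with $i+j\le n$.

For (ii), the case $k=1$ is trivial. Fix a prime $r\ne p$ and a finite field $\mathbb F$ of characteristic $p$ containing the group $\mu$ of all $r$-th roots of unity. We construct solvable groups $H_j$, with Sylow $p$-subgroups $P_j$ and faithful $\mathbb FH_j$-modules $U_j$, such that
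\begin{equation}\label{stab}
\text{every non-zero vector of $U_j$ fixed by $P_j$ has stabilizer exactly $P_j$.}
\end{equation}
We write $W_j:=\Irr(U_j)$ and $G_j:=W_j\rtimes H_j$.

Start with $H_1:=\mu$ and $U_1:=\mathbb F$. Given $H_j$ and $U_j$, let $G_j$ act affinely on the set $W_j$, and write $g\mapsto\bar g$ for the projection $G_j\to H_j$. Let $R_j$ be the group of functions $\rho:W_j\to\mu$ with $\prod_w\rho(w)=1$. Put $H_{j+1}:=R_j\rtimes G_j$. This group acts faithfully on the space $U_{j+1}$ of functions $u:W_j\to U_j$ by
\[(\rho g\cdot u)(w)=\rho(w)\,\bar g\,u(g^{-1}w).\]
The vectors fixed by $P_{j+1}=W_jP_j$ are the constant functions with $P_j$-fixed value. If $\rho g$ fixes a non-zero one, then $\rho$ is constant. As $r\nmid|W_j|$, this forces $\rho=1$, and then $\bar g\in P_j$. So \eqref{stab} holds for $j+1$.

Since $\C_{R_j}(W_j)=1$, every character of $H_{j+1}$ of $p'$-degree has $R_j$ in its kernel. By \eqref{stab}, a character of $G_j$ of $p'$-degree that is non-trivial on $W_j$ is induced from a linear character of $W_jP_j$. Its degree is therefore $|H_j|_{p'}$. By induction, $G_j$ has at most $j+1$ distinct $p'$-degrees.

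On the other hand, $H_j$ acts faithfully on $W_j$, and $G_j$ acts faithfully on $R_j$. Hence the upper $p$-series of $G_j$ has the factors $W_j,R_{j-1},W_{j-1},\dots,R_1,W_1,\mu$, and $l_p(G_j)=j$. Also $W_j=[W_j,\pcore_{p'}(H_j)]$ for all $j$, so $\pcore^p(G_j)=G_j$. Theorem~A(ii) now forces $k=j+1$ for $G_j$, and equality holds.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Al} J.~L. Alperin, Isomorphic blocks, \emph{J. Algebra} 43 (1976).
\bibitem{Bl} H.~I. Blau, On trivial intersection cyclic Sylow subgroups, \emph{Proc. Amer. Math. Soc.} 94 (1985).
\bibitem{CE} M. Cabanes, M. Enguehard, \emph{Representation theory of finite reductive groups}, Cambridge University Press, 2004.
\bibitem{Ca} R.~W. Carter, \emph{Finite groups of Lie type}, Wiley, 1985.
\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker, R.~A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.
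\bibitem{En} M. Enguehard, Sur les $l$-blocs unipotents des groupes r\'eductifs finis quand $l$ est mauvais, \emph{J. Algebra} 230 (2000).
\bibitem{GMV} E. Giannelli, J.~M. Mart\'inez, C. Vallejo, Cyclotomic character fields and sets of primes, arXiv:2607.16732.
\bibitem{GRSS} E. Giannelli, N. Rizo, B. Sambale, A.~A. Schaeffer Fry, Groups with few $p'$-character degrees in the principal block, arXiv:2004.10261.
\bibitem{GRS} E. Giannelli, N. Rizo, A.~A. Schaeffer Fry, Groups with few $p'$-character degrees, arXiv:1904.06545.
\bibitem{GSV} E. Giannelli, A.~A. Schaeffer Fry, C. Vallejo, Characters of $\pi'$-degree, \emph{Proc. Amer. Math. Soc.} 147 (2019).
\bibitem{GLS} D. Gorenstein, R. Lyons, R. Solomon, \emph{The classification of the finite simple groups, Number~3}, Amer. Math. Soc., 1998.
\bibitem{Gr} N. Grittini, $p$-length and character degrees in $p$-solvable groups, \emph{J. Algebra} 544 (2020).
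\bibitem{Hi} G. Hiss, Principal blocks and the Steinberg character, \emph{Algebra Colloq.} 17 (2010).
\bibitem{Is} I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.
\bibitem{IS} I.~M. Isaacs, S.~D. Smith, A note on groups of $p$-length $1$, \emph{J. Algebra} 38 (1976).
\bibitem{KM} R. Kessar, G. Malle, Quasi-isolated blocks and Brauer's height zero conjecture, \emph{Ann. of Math.} 178 (2013).
\bibitem{LS} V. Landazuri, G.~M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} 32 (1974).
\bibitem{Ma} G. Malle, Extensions of unipotent characters and the inductive McKay condition, \emph{J. Algebra} 320 (2008).
\bibitem{Mu} M. Murai, Block induction, normal subgroups and characters of height zero, \emph{Osaka J. Math.} 31 (1994).
\bibitem{N1} G. Navarro, \emph{Characters and blocks of finite groups}, Cambridge University Press, 1998.
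\bibitem{N2} G. Navarro, \emph{Character theory and the McKay conjecture}, Cambridge University Press, 2018.
\bibitem{NST} G. Navarro, B. Sambale, P.~H. Tiep, Characters and Sylow $2$-subgroup abelianization, \emph{J. Algebra} 499 (2018).
\bibitem{Sp} B. Sp\"ath, Inductive McKay condition in defining characteristic, \emph{Bull. Lond. Math. Soc.} 44 (2012); arXiv:1009.0463.
\bibitem{Th} J.~G. Thompson, Normal $p$-complements and irreducible characters, \emph{J. Algebra} 14 (1970).
\bibitem{Wi} R.~A. Wilson, The McKay conjecture is true for the sporadic simple groups, \emph{J. Algebra} 207 (1998).
\end{thebibliography}

\end{document}
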